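# A short proof of Diophantine inheritance for p-adic measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta and Ghosh proved that a good, nonplanar image of a Federer measure in an affine subspace of $\mathbb Q_p^n$ has the same Diophantine exponent as the subspace. Their proof rests on $S$-arithmetic quantitative nondivergence. We give a short proof, with no induction, from Minkowski's theorem on successive minima and the Vitali covering lemma. It also gives a closed formula for the exponent of every affine subspace.

## 1. Introduction

### Definitions

Fix a prime $p$ and $n\ge1$, and put $N=n+1$. For $q=(q_0,\dots,q_n)$ and $y\in\mathbb Q_p^n$ write
$$q(y)=q_0+q_1y_1+\dots+q_ny_n .$$
The exponent $w(y)$ is the supremum of the $v$ such that $|q(y)|_p\le |q|^{-v}$ for infinitely many $q\in\mathbb Z^N$. Here $|q|$ is the Euclidean norm; any other norm gives the same exponent. The exponent of a measure on $\mathbb Q_p^n$ is the essential supremum of $w$. The exponent $w(\mathcal L)$ of an affine subspace $\mathcal L$ is that of Haar measure on $\mathcal L$.

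Let $\mu$ be a nonzero, locally finite Borel measure on a separable metric space $X$. Its support $S$ has full measure. Balls are open, and $U$ denotes an open set. We use the standard notions from [KT, K2, DG].

* The measure $\mu$ is *$D$-Federer on $U$* if $\mu(B(x,3r))\le D\mu(B(x,r))$ whenever $x\in S$ and $B(x,3r)\subset U$. It is *Federer* if almost every point has a neighbourhood on which this holds for some $D$.
* A continuous $\phi:X\to[0,\infty)$ is *$(C,\alpha)$-good on $U$* if, for every ball $B\subset U$ centred in $S$ and every $a>0$,
$$\mu\{x\in B:\phi(x)<a\}\le C\Big(\frac{a}{\sup_{B\cap S}\phi}\Big)^{\alpha}\mu(B).$$
There is no condition when the supremum is $0$. Positive multiples and finite maxima of $(C,\alpha)$-good functions are $(C,\alpha)$-good. For a maximum, apply the inequality to the function with the largest supremum on $B\cap S$.
* For continuous $f:X\to\mathcal L$, the pair $(f,\mu)$ is *good* if almost every point has a neighbourhood $U$ and constants $C,\alpha>0$ such that $|g\circ f|_p$ is $(C,\alpha)$-good on $U$ for every affine $g:\mathbb Q_p^n\to\mathbb Q_p$.
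* The pair is *nonplanar in $\mathcal L$* if $f(B\cap S)$ affinely spans $\mathcal L$ for every ball $B$ of positive measure.

Choose a finite set $Y$ that affinely spans $\mathcal L$, and put $\|q\|_{\mathcal L}=\max_{y\in Y}|q(y)|_p$. Every $y\in\mathcal L$ is an affine combination of points of $Y$, so
$$|q(y)|_p\ll_y\|q\|_{\mathcal L}.\tag{1}$$
Let $\sigma(\mathcal L)$ be the supremum of the $v$ such that $\|q\|_{\mathcal L}\le|q|^{-v}$ for infinitely many $q\in\mathbb Z^N$. By (1), it does not depend on $Y$.

**Theorem.** *Let $\mu$ be a Federer measure on a separable metric space $X$, and let $\mathcal L\subset\mathbb Q_p^n$ be an affine subspace. Let $f:X\to\mathcal L$ be continuous, with $(f,\mu)$ good and nonplanar in $\mathcal L$. Put $W=\max(n+1,\sigma(\mathcal L))$. Then $w(y)\ge W$ for every $y\in\mathcal L$, and $w(f(x))=W$ for $\mu$-almost every $x$. Moreover,*
$$w(f_*\mu)=w(\mathcal L)=\inf_{y\in\mathcal L}w(y)=\inf_{x\in\operatorname{supp}\mu}w(f(x))=W.\tag{2}$$

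### Previous results

The equality of the first four terms of (2), for Besicovitch spaces $X$, is the main theorem of Datta and Ghosh [DG, Theorem 2.2]. A Besicovitch space is separable, since each bounded subset has a countable cover by balls of any prescribed radius. So the Theorem contains theirs. The case $\mathcal L=\mathbb Q_p^n$ is due to Kleinbock and Tomanov [KT]. The real analogue is due to Kleinbock [K1, K2], following [KM, KLW].

All these proofs use the quantitative nondivergence method of Kleinbock and Margulis, an induction that builds flags of subgroups through successive coverings. Datta and Ghosh quote its weighted form from [K2]. They transfer it to $\mathbb Z[1/p]$-lattices in $(\mathbb R\times\mathbb Q_p)^N$, introduce an auxiliary exponent to obtain a Dani correspondence, and compute the action of a flow on exterior powers.

De Saxcé [dS] gave another proof of the real nondivergence estimate, using Harder–Narasimhan filtrations and Grayson polygons. Moshchevitin [M] and Huang [Hu] obtained related results without nondivergence, for Lebesgue measure on real affine subspaces.

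### What is new

The main contribution is the proof, which neither quotes a nondivergence theorem nor repeats its induction. At each point, the first large gap in the successive minima of a lattice singles out one subspace. We sort the points by the dimension of this subspace and the dyadic size of its covolume. Within each class a single covering suffices. The resulting measure estimate is weaker than that of Kleinbock and Margulis, but it is summable, which is all the Theorem needs. We work only with subgroups of $\mathbb Z^N$, so flows, exterior powers and the auxiliary exponent are not needed either.

There are two by-products. The Besicovitch hypothesis is replaced by separability. Also, $w(\mathcal L)=W$ holds for every $\mathcal L$, whereas [DG, Theorem 1.3] gives this only for special parametrizing matrices (see §4).

The separate ingredients have precedents. Congruence lattices are classical in $p$-adic approximation [dW]. Isolating a subspace of small covolume is a familiar device, used for example in [EMM]. Lemma 2 is modelled on one step of the covering argument in [KM] and on Sprindžuk's essential domains [Sp]. Step 1 in §3 is a $p$-adic counterpart of Simmons's unpublished observation that Kleinbock's higher exponents are redundant; see [Hu, §1] and [SY].

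### Tools

Besides the Borel–Cantelli lemma, the proof uses two textbook facts.

**Minkowski's theorem** [C, Chapter VIII]. Let $\Gamma\subset\mathbb R^N$ be a discrete subgroup of rank $k\ge1$. Let $\det\Gamma$ be its covolume in its span. Let $\lambda_i(\Gamma)$ be the least $\lambda$ such that $\Gamma$ contains $i$ independent vectors of length at most $\lambda$. Then
$$\det\Gamma\le\lambda_1(\Gamma)\cdots\lambda_k(\Gamma)\le\kappa\det\Gamma,\tag{3}$$
where $\kappa\ge1$ depends only on $N$.

**Vitali's covering lemma** [He, Theorem 1.2]. In a separable metric space, every family of balls of bounded radii has a countable disjoint subfamily whose fivefold dilates cover the union of the family.

## 2. Two lemmas

A *rational subspace* means a nonzero subspace of $\mathbb R^N$ spanned by integer vectors.

**Lemma 1.** *Let $\Lambda\subset\mathbb Z^N$ be a subgroup of finite index, and let $R>1$. There is a rational subspace $V$, of some dimension $k$, such that*
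$$\det(V\cap\Lambda)\le\big(R^{N-1}\lambda_1(\Lambda)\big)^k$$
*and every other rational subspace $V'$ of dimension $k$ satisfies*
$$\det(V'\cap\Lambda)\ge\kappa^{-1}R\,\det(V\cap\Lambda).$$

*Proof.* Write $\lambda_i=\lambda_i(\Lambda)$. Let $k$ be the first index with $\lambda_{k+1}>R\lambda_k$, or $k=N$ if there is none. Let $V$ be spanned by independent vectors of $\Lambda$ of lengths $\lambda_1,\dots,\lambda_k$. Then
$$\det(V\cap\Lambda)\le\lambda_1\cdots\lambda_k\le(R^{N-1}\lambda_1)^k.$$

Suppose $V'\ne V$ has dimension $k$, so that $k<N$. Every vector of $\Lambda$ shorter than $\lambda_{k+1}$ lies in $V$, so $\lambda_k(V'\cap\Lambda)\ge\lambda_{k+1}$. Also $\lambda_i(V'\cap\Lambda)\ge\lambda_i$ for $i<k$. By (3),
$$\kappa\det(V'\cap\Lambda)\ge\lambda_1\cdots\lambda_{k-1}\lambda_{k+1}\ge R\det(V\cap\Lambda).\qquad\blacksquare$$

In the next lemma $\mu$ also denotes outer measure, so no measurability is required.

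**Lemma 2.** *Let $B=B(z,r)$, and let $\mu$ be $D$-Federer on $U=B(z,7r)$. Let $(\phi_i)$ be a family of functions that are $(C,\alpha)$-good on $U$. Let $0<a<b$ and $E\subset B\cap S$. Suppose that each $x\in E$ has an index $i(x)$ such that*

1. *$\phi_{i(x)}(x)<a$;*
2. *$\phi_i(x)\ge b$ for all $i\ne i(x)$;*
3. *$\phi_{i(x)}\ge b$ at some point of $B\cap S$.*

*Then $\mu(E)\le CD^3(a/b)^\alpha\mu(U)$.*

*Proof.* For $x\in E$, let $r_x$ be the distance from $x$ to the closed set $S\cap\{\phi_{i(x)}\ge b\}$. Conditions 1 and 3 give $0<r_x<2r$.

If $x'\in E\cap B(x,r_x)$, then $\phi_{i(x)}(x')<b$. Condition 2 at $x'$ forces $i(x')=i(x)$, and condition 1 then gives $\phi_{i(x)}(x')<a$. On the other hand, the ball $B(x,3r_x)\subset U$ contains a point of $S$ where $\phi_{i(x)}\ge b$. Goodness on this ball and three uses of the Federer inequality give
$$\mu\big(E\cap B(x,r_x)\big)\le C(a/b)^\alpha\mu\big(B(x,3r_x)\big)\le CD^3(a/b)^\alpha\mu\big(B(x,r_x/9)\big).$$

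By Vitali's lemma there are countably many $x\in E$ such that the balls $B(x,r_x/9)\subset U$ are disjoint and the balls $B(x,r_x)$ cover $E$. Summing over these $x$ proves the lemma. $\blacksquare$

## 3. Proof of the Theorem

### The lattices

For $y\in\mathbb Q_p^n$ and an integer $t\ge1$, put
$$\Lambda_t(y)=\{q\in\mathbb Z^N:|q(y)|_p\le p^{-t}\}.$$
For a rational subspace $V$, put
$$H(V)=\det(V\cap\mathbb Z^N),\qquad |y|_V=\max_{q\in V\cap\mathbb Z^N}|q(y)|_p.$$
We have $H(V)\ge1$, since its square is a nonzero integer Gram determinant. By the ultrametric inequality, the maximum defining $|y|_V$ may be taken over any fixed basis of $V\cap\mathbb Z^N$.

The homomorphism $q\mapsto q(y)$ maps $V\cap\mathbb Z^N$ onto a dense subgroup of the disc $\{\xi\in\mathbb Q_p:|\xi|_p\le|y|_V\}$, because $\mathbb Z$ is dense in $\mathbb Z_p$. Its image modulo $p^t\mathbb Z_p$ therefore has $\max(1,p^t|y|_V)$ elements. This is the index of $V\cap\Lambda_t(y)$ in $V\cap\mathbb Z^N$, so
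$$\det(V\cap\Lambda_t(y))=H(V)\max(1,p^t|y|_V).\tag{4}$$

### The lower bound

Let $y\in\mathcal L$. By (1), $w(y)\ge\sigma(\mathcal L)$.

By (3) and (4) with $V=\mathbb R^N$, each $\Lambda_t(y)$ contains a nonzero $q$ with $|q|^N\ll_y p^t$. Thus $|q(y)|_p\le p^{-t}\ll_y|q|^{-N}$. If infinitely many distinct $q$ arise, then $w(y)\ge N$. Otherwise one of them has $q(y)=0$, and its multiples give $w(y)=\infty$. Hence $w(y)\ge W$.

### The upper bound

We may assume $W<\infty$. Fix real numbers $u>v>W$.

Almost every point $z$ lies in $S$ and is the centre of a ball $B=B(z,r)$ such that $U=B(z,7r)$ has finite measure and the Federer and goodness conditions hold on $U$, with some constants $D,C,\alpha$. By separability, countably many such balls cover almost all of $X$. Since $u>W$ is arbitrary, it suffices to show that $w(f(x))\le u$ for almost every $x$ in each such $B$.

For a given $t$, define
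$$\phi_V(x)=\det\big(V\cap\Lambda_t(f(x))\big)\ge1.$$
By (4), $\phi_V$ is a finite maximum of positive multiples of functions $|g\circ f|_p$ with $g$ affine, including $g=1$. So it is continuous and $(C,\alpha)$-good on $U$.

**Step 1: each $\phi_V$ is large somewhere.** By nonplanarity, we may choose the spanning set $Y$ inside $f(B\cap S)$. Since $v>\sigma(\mathcal L)$, only finitely many $q$ satisfy $\|q\|_{\mathcal L}\le|q|^{-v}$. In particular $\|q\|_{\mathcal L}\neq0$ for $q\ne0$, as otherwise all multiples of $q$ would be solutions. So there is $c_0\in(0,1]$ with
$$\|q\|_{\mathcal L}\ge c_0|q|^{-v}\qquad(q\in\mathbb Z^N\setminus\{0\}).$$

Let $V$ be a rational subspace of dimension $k$. By (3), it contains a nonzero integer vector $q$ with $|q|^k\le\kappa H(V)$. Hence some $y\in Y$ has $|y|_V\ge c_0(\kappa H(V))^{-v/k}$. Since $k\le N<v$,
$$H(V)\max(1,p^t|y|_V)\ge H(V)\big(p^t|y|_V\big)^{k/v}\ge c\,p^{tk/v},\qquad c:=c_0/\kappa .$$
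By (4), this says that
$$\phi_V\ge c\,p^{tk/v}\quad\text{at some point of }B\cap S.\tag{5}$$

**Step 2: short vectors are rare.** Put
$$E_t=\{x\in B\cap S:\lambda_1(\Lambda_t(f(x)))\le p^{t/u}\},\qquad \varepsilon=\frac1N\Big(\frac1v-\frac1u\Big),\qquad R=p^{\varepsilon t}.$$
Then $R^{N-1}p^{t/u}=p^{t/v}/R$. Take $t$ so large that $cR>2$.

For $x\in E_t$, Lemma 1 applied to $\Lambda_t(f(x))$ gives a subspace $V_x$, of some dimension $k$, with
$$1\le\phi_{V_x}(x)\le p^{tk/v}/R\le p^t.\tag{6}$$
Sort the points of $E_t$ by $k$ and by the integer $j$ such that $2^j\le\phi_{V_x}(x)<2^{j+1}$. By (6), there are at most $N(1+t\log_2p)$ classes.

Apply Lemma 2 to the class $(k,j)$, with the family $(\phi_V)_{\dim V=k}$ and
$$i(x)=V_x,\qquad a=2^{j+1},\qquad b=cR\,2^j.$$
Condition 1 holds by the choice of $j$. Condition 2 holds by Lemma 1, since $c\le\kappa^{-1}$. Condition 3 holds by (5), since (6) gives $b\le c\,p^{tk/v}$. As $a/b=2/(cR)$, summing over the classes yields
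$$\mu(E_t)\le N(1+t\log_2p)\,CD^3(2/c)^\alpha\mu(U)\,p^{-\alpha\varepsilon t}.\tag{7}$$

**Step 3: Borel–Cantelli.** The bound (7) is summable in $t$. So almost every $x\in B\cap S$ lies in only finitely many $E_t$.

Suppose that $x\in B\cap S$ and $w(f(x))>u$. Then infinitely many $q$ satisfy $|q(f(x))|_p\le p^{-1}|q|^{-u}$. For such a $q$ with $|q|>1$, set $t=\lceil u\log_p|q|\rceil$. Then $q\in\Lambda_t(f(x))$ and $|q|\le p^{t/u}$. So $x$ lies in infinitely many $E_t$. This proves the upper bound.

### Conclusion

We have shown that $w\ge W$ on $\mathcal L$ and that $w\circ f=W$ almost everywhere. Hence $w(f_*\mu)$ and both infima in (2) equal $W$.

To get $w(\mathcal L)=W$, apply this result to Haar measure on $\mathbb Q_p^s$, with the maximum norm, and an affine isomorphism $\mathbb Q_p^s\to\mathcal L$. The Federer and nonplanarity conditions are clear. For goodness, note that a nonconstant affine function $g$ maps normalized Haar measure on a ball to normalized Haar measure on a disc. If the disc omits $0$, then $|g|_p$ is constant on the ball. Otherwise the disc is $\{|\xi|_p\le M\}$ with $M=\sup|g|_p$, and $\{|g|_p<a\}$ has relative measure at most $a/M$. So $|g|_p$ is $(1,1)$-good, as it also is for constant $g$. The Theorem is proved. $\blacksquare$

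## 4. The other forms of the theorem

We now deduce Theorems 1.1–1.3 of [DG]. Nothing in this section was used above.

### Manifolds

A $C^l$ map from an open subset of $\mathbb Q_p^d$ to $\mathcal L$ is *nondegenerate in $\mathcal L$* at a point if its partial derivatives of orders $1$ to $l$ there span the linear part of $\mathcal L$. A submanifold $\mathcal M\subset\mathcal L$ is nondegenerate in $\mathcal L$ if its parametrizations are so almost everywhere. Its exponent is that of its smooth measure class.

**Corollary 1.** *If $\mathcal M$ is nondegenerate in $\mathcal L$, then*
$$w(\mathcal M)=w(\mathcal L)=\inf_{\mathcal L}w=\inf_{\mathcal M}w.$$

*Proof.* As in [DG, §2], the hypotheses of the Theorem are checked by a calculus result from [KT]: a $C^l$ map to $\mathbb Q_p^s$ is good and nonplanar, with respect to Haar measure, at each point where it is nondegenerate in $\mathbb Q_p^s$. Identify $\mathcal L$ affinely with $\mathbb Q_p^s$. In each chart, apply the Theorem on the open, conull set of nondegenerate points. Then $w=W$ almost everywhere on $\mathcal M$, and $w\ge W$ on all of $\mathcal L$. $\blacksquare$

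### Matrices and the $\mathbb Z[1/p]$-exponent

After permuting coordinates, a proper affine subspace has the form
$$\mathcal L=\{(x,(1,x)A):x\in\mathbb Q_p^s\}$$
for an $(s+1)\times(n-s)$ matrix $A$. Split $q=(q',q'')$ into blocks of lengths $s+1$ and $n-s$. With $\|\cdot\|_p$ the maximum norm, put
$$\ell(q)=\|q'+Aq''\|_p,\qquad h(q)=|q|\,\|q''\|_p .$$
Datta and Ghosh define two exponents:

* $w(A)$ is the supremum of the $v$ such that $\ell(q)\le|q|^{-v}$ has infinitely many solutions in $\mathbb Z^N$.
* $w_p(A)$ is the supremum of the $v$ such that $|q|\,\ell(q)\le h(q)^{-v}$ has solutions in $\mathbb Z[1/p]^N$ with $h(q)$ arbitrarily large.

The case $s=0$, $A=y$ defines $w_p(y)$. This extends to measures, subspaces and manifolds by taking essential suprema.

**Corollary 2.** *We have $w_p(y)=w(y)-1$ for every $y$. Hence (2) and Corollary 1 hold for $w_p$, with common value $W-1$. For every matrix $A$,*
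$$w(\mathcal L)=\max(n+1,w(A)),\qquad w_p(\mathcal L)=\max(n,w_p(A)).$$

The first assertion is [DG, Proposition 3.1], whose sign is misprinted in the arXiv version. The displayed formulas are given in [DG] when all rows of $A$ are rational multiples of one row, or all columns are rational multiples of one column.

*Proof.* For $y=(x,(1,x)A)$ we have $q(y)=(1,x)(q'+Aq'')$. Let $Y$ consist of the points with $x=0,e_1,\dots,e_s$. Then $\|q\|_{\mathcal L}=\ell(q)$, so $\sigma(\mathcal L)=w(A)$. This proves the formula for $w(\mathcal L)$. Since $w(y)\ge2$, the remaining claims follow from
$$\max(w_p(A),0)+1=\max(w(A),1).\tag{8}$$

To prove (8), call $q$ *reduced* if $q\in\mathbb Z^N\setminus p\mathbb Z^N$. Both $h(q)$ and $|q|\,\ell(q)$ are invariant under $q\mapsto pq$, so $w_p(A)$ can be computed from reduced vectors. If $q$ is reduced and $\ell(q)<1$, then either $\|q''\|_p=1$ or $\|Aq''\|_p=\|q'\|_p=1$. In both cases $h(q)\asymp_A|q|$. Thus (8) holds if $w(A)$ is also computed from reduced vectors.

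It remains to show that, for $v>1$, infinitely many integer solutions of $\ell(q)\le|q|^{-v}$ give infinitely many reduced ones. Write a solution as $p^jq^*$ with $q^*$ reduced and $j\ge0$. Then
$$\ell(q^*)\le p^{-j(v-1)}|q^*|^{-v},$$
so $q^*$ is a solution. If one $q^*$ occurs for infinitely many $j$, then $\ell(q^*)=0$, and its multiples by integers prime to $p$ are reduced solutions. Otherwise infinitely many distinct $q^*$ occur. $\blacksquare$
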